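\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{referthmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Bilinear Fourier multipliers]
{A short proof of the boundedness of some bilinear Fourier multipliers
with oscillating factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kato, Miyachi, Shida and Tomita found a range of $m$ for which
$e^{i(|\xi|^s+|\eta|^s+|\xi+\eta|^s)}\sigma(\xi,\eta)$,
with $s>0$, $s\neq1$ and $\sigma\in S^m_{1,0}(\R^{2n})$,
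is a bilinear Fourier multiplier for
$L^\infty\times L^\infty\to L^\infty$,
$L^1\times L^\infty\to L^1$ and $L^\infty\times L^1\to L^1$.
We give a short, self-contained proof of their theorem,
based on one weighted $L^2$ inequality that holds for all $s\ne1$.
For $s<1$ the proof yields a larger range of $m$,
whose upper limit is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We fix a dimension $n\ge1$ and an exponent $s>0$ with $s\neq1$.

This note concerns the bilinear Fourier multipliers
\[
e^{i\Phi(\xi,\eta)}\sigma(\xi,\eta),
\qquad
\Phi(\xi,\eta)=|\xi|^s+|\eta|^s+|\xi+\eta|^s,
\qquad
\sigma\in S^m_{1,0}(\R^{2n}).
\]
The excluded exponent $s=1$ is the subject of \cite{KMST-I}.
We use the following terminology.

\begin{defn}
A smooth function $\sigma$ on $\R^{2n}$ belongs to $S^m_{1,0}(\R^{2n})$ if
$|\partial^\alpha\sigma(\zeta)|\le C_\alpha(1+|\zeta|)^{m-|\alpha|}$
for each $\alpha$.
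To a measurable function $\tau$ of at most polynomial growth
we associate the operator
\[
T_\tau(f,g)(x)=\frac1{(2\pi)^{2n}}\iint
e^{ix\cdot(\xi+\eta)}\tau(\xi,\eta)\widehat f(\xi)\widehat g(\eta)
\,d\xi d\eta,
\qquad f,g\in\calS(\R^n).
\]
We call $\tau$ a \emph{bilinear Fourier multiplier} for $X\times Y\to Z$ if
$\|T_\tau(f,g)\|_Z\le C\|f\|_X\|g\|_Y$ for Schwartz functions $f$ and $g$.
When $X=Y=Z=L^\infty$, the best constant $C$ is denoted by $\|\tau\|_\calM$.
\end{defn}

In the linear setting, a symbol of order $-ns/2$ multiplied by $e^{i|\xi|^s}$
defines a bounded operator from $L^\infty$ to $BMO$;
see Sj\"olin \cite{Sjolin} and Miyachi \cite{Miyachi}.
Bilinear oscillatory multipliers appear in Bernicot--Germain \cite{BG} and in
Bergfeldt--Rodr\'iguez-L\'opez--Rule--Staubach \cite{BRRS}.
The latter work allows general phases, and for $e^{i\Phi}\sigma$ it gives the
$L^\infty\times L^\infty\to BMO$ bound when $m=-3ns/2$.
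Kato, Miyachi, Shida and Tomita showed that the phase $\Phi$ admits a higher order.

\begin{referthmA}[{\cite[Theorem 1.2]{KMST-II}}]
Put $m_s=-ns/2-ns(1-s)$ for $s<1$, $m_s=-ns/2$ for $1<s\le2$,
and $m_s=-n(s-1)$ for $s>2$.
If $m<m_s$ and $\sigma\in S^m_{1,0}(\R^{2n})$, then $e^{i\Phi}\sigma$ is a
bilinear Fourier multiplier for $L^\infty\times L^\infty\to L^\infty$,
$L^1\times L^\infty\to L^1$ and $L^\infty\times L^1\to L^1$.
\end{referthmA}

The only proof of Theorem A known to us is the original one.
It starts from three kernel estimates established in \cite{KMST},
expands $\sigma$ into paraproducts and Fourier series,
and decomposes an $L^1$ function into atoms.
It then estimates a triple product on three regions of space when $s<1$
and, by a separate argument, on two regions when $s>1$.

Our aim is a simpler proof.
We localize each of $\xi$, $\eta$ and $\xi+\eta$ to its own dyadic shell.
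This costs only a logarithmic factor, which the strict inequality on $m$ absorbs.
In return, every kernel has a single spatial scale and is controlled by a single
weight, so that neither atoms nor any partition of space is needed.
The cases $s<1$ and $s>1$ differ only in a final comparison of exponents.
The argument gives the following statement.

\begin{thm}\label{mainthm}
Suppose that $\sigma\in S^m_{1,0}(\R^{2n})$ and
\[
m<m_s^*=
\begin{cases}
-ns/2-ns(1-s)/2, & \text{if}\;\; 0<s<1,\\
-ns/2, & \text{if}\;\; 1<s\le2,\\
-n(s-1), & \text{if}\;\; 2<s<\infty.
\end{cases}
\]
Then $e^{i\Phi}\sigma$ is a bilinear Fourier multiplier for
$L^\infty\times L^\infty\to L^\infty$,
$L^1\times L^\infty\to L^1$ and $L^\infty\times L^1\to L^1$.
\end{thm}

\begin{rem}
(1) We have $m_s^*=m_s$ for $s>1$ and $m_s^*>m_s$ for $s<1$,
so Theorem \ref{mainthm} contains Theorem A.
By Proposition \ref{sharp}, $m_s^*$ cannot be replaced by a larger number.
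This answers the question of optimality for $s<1$ left open in
\cite[Remark 1.3 (3)]{KMST-II}.

(2) The idea of estimating the two bounded inputs locally in $L^2$ and
the third factor pointwise is taken from \cite{KMST-II}.
Lemma \ref{key} is a weighted version of it with a single scale for each factor.
Our treatment of $\sigma$ is an integral form of the separation of variables
of Coifman--Meyer \cite{CM}.
The singularity of $|\xi|^s$ at the origin is removed by a variant of an argument
of B\'enyi--Gr\"ochenig--Okoudjou--Rogers \cite[Section 4.1]{BGOR}.
We do not assume any result of these papers.
\end{rem}

Section \ref{kernels} contains the linear estimates, and
Section \ref{proof} derives Theorem \ref{mainthm} from them.
Section \ref{sharpness}, which is not needed for the proof, deals with sharpness.

\begin{notation}
We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and likewise for measures.
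The inverse transform of $g$ is $g^\vee$, and $g(D)f=(g\widehat f\,)^\vee$.
We put $\langle x\rangle=(1+|x|^2)^{1/2}$.
Constants implied by $\lesssim$ and $\approx$ do not depend on
the dyadic indices or on the input functions.

Fix $\varphi\in C_0^\infty(\R^n)$ with $0\le\varphi\le1$,
$\varphi(\xi)=1$ for $|\xi|\le1$, and $\varphi(\xi)=0$ for $|\xi|\ge2$.
The function $\psi=\varphi-\varphi(2\,\cdot)$ is nonnegative and supported in
$\{1/2\le|\xi|\le2\}$.
Put $\psi_0=\varphi$ and $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$, so that
$\sum_{j=0}^N\psi_j=1$ on $\{|\xi|\le2^N\}$.
The same construction on $\R^{2n}$ gives a partition of unity $\{\Psi_N\}_{N\ge0}$.
\end{notation}

\section{Estimates for kernels}\label{kernels}

We work with the smooth phase $\phi(\xi)=(1-\varphi(2\xi))|\xi|^s$,
which equals $|\xi|^s$ for $|\xi|\ge1$.
For $j\ge0$, set
\[
b_j=e^{i\phi}\psi_j\in C_0^\infty(\R^n),\qquad
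K_j=b_j^\vee,\qquad
S_jf=K_j*f,\qquad
r_j=2^{j(s-1)}.
\]

The first lemma is a classical stationary phase bound
(see \cite[Chapter VIII]{Stein}).
For completeness we prove it by Weyl--van der Corput differencing.

\begin{lem}\label{stationary}
For each $a\in C_0^\infty(\R^n\setminus\{0\})$,
\[
\Big|\int e^{i(z\cdot\xi+t|\xi|^s)}a(\xi)\,d\xi\Big|\le C_a\,t^{-n/2},
\qquad t>0,\quad z\in\R^n.
\]
\end{lem}

\begin{proof}
The square of the left side is at most
\[
\int\Big|\int e^{it|h|p_h(\xi)}a(\xi+h)\overline{a(\xi)}\,d\xi\Big|\,dh,
\qquad
p_h(\xi)=\frac{|\xi+h|^s-|\xi|^s}{|h|}.
\]
Since $s\ne1$, the gradient map $\xi\mapsto s|\xi|^{s-2}\xi$ is a diffeomorphism
of $\R^n\setminus\{0\}$.
Its inverse and all derivatives of $|\xi|^s$ are Lipschitz on compact subsets
of $\R^n\setminus\{0\}$.
Hence $|\nabla p_h(\xi)|\ge c>0$ and $|\partial^\alpha p_h(\xi)|\le C_\alpha$
whenever $\xi,\xi+h\in\supp a$, uniformly in $h\ne0$.
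Integrating by parts $n+1$ times when $t|h|\ge1$, we see that the inner integral is
$O((1+t|h|)^{-n-1})$.
The integral of this bound in $h$ is $O(t^{-n})$.
\end{proof}

Next we show that $K_j$ lives at the scale $r_j$.
A finer description, which we do not need, is given in
\cite[Proposition 3.1]{KMST}.

\begin{lem}\label{pointwise}
For $j\ge0$, we have
$|K_j(x)|\lesssim 2^{jns/2}\,r_j^{-n}\langle x/r_j\rangle^{-2n}$.
In particular, $\|K_j\|_{L^1}\lesssim2^{jns/2}$.
\end{lem}

\begin{proof}
Since $K_0\in\calS$, we may assume that $j\ge1$.
Put $t=2^{js}$ and $y=x/r_j$.
Rescaling and integrating by parts, we get
\[
\langle y\rangle^{2n}K_j(x)
=\frac{2^{jn}}{(2\pi)^n}\int e^{ity\cdot\xi}\,
(1-t^{-2}\Delta_\xi)^n\big(e^{it|\xi|^s}\psi(\xi)\big)\,d\xi.
\]
The integrand equals
$e^{it(y\cdot\xi+|\xi|^s)}\sum_{q=0}^{2n}t^{-q}a_q(\xi)$,
where the functions $a_q\in C_0^\infty(\R^n\setminus\{0\})$ do not depend on
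$t$ or $y$.
As $t\ge1$, Lemma \ref{stationary} bounds the right side by a constant times
$2^{jn}t^{-n/2}=2^{jns/2}r_j^{-n}$.
\end{proof}

The following weighted inequality is the main step.

\begin{lem}\label{key}
For $j,\ell\ge0$, $x\in\R^n$ and $f\in\calS$,
\[
\int|K_\ell(x-y)|\,|S_jf(y)|^2\,dy
\lesssim 2^{\ell ns/2}\,2^{n\,d(j,\ell)}\|f\|_{L^\infty}^2,
\]
where $d(j,\ell)=\min\big\{js,\ \max\{0,(j-\ell)(s-1)\}\big\}$.
\end{lem}

\begin{proof}
After translating and normalizing $f$, we may assume that
$x=0$ and $\|f\|_{L^\infty}=1$.
The integral is at most
$\|K_\ell\|_{L^1}\|K_j\|_{L^1}^2\lesssim2^{\ell ns/2}2^{njs}$,
which accounts for the first entry of the minimum.

For the second entry, put $r=\max\{r_j,r_\ell\}$ and $w(y)=\langle y/r\rangle^n$.
If $|\alpha|\ge1$, then on $\supp\psi_j$ we have
$|\partial^\alpha\phi|+|\partial^\alpha\psi_j|
\lesssim2^{j(s-|\alpha|)}\le r^{|\alpha|}$.
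Thus $|\partial^\alpha b_j|\lesssim r^{|\alpha|}$ for every $\alpha$.
By Plancherel's theorem,
\[
\|wh\|_{L^2}\approx
\sum_{|\alpha|\le n}r^{-|\alpha|}\|\partial^\alpha\widehat h\|_{L^2},
\qquad h\in\calS,
\]
so Leibniz's rule gives
$\|w\,\overline{b_j}(D)h\|_{L^2}\lesssim\|wh\|_{L^2}$.
Since $\overline{b_j}(D)$ is the adjoint of $S_j$, duality yields
\[
\|w^{-1}S_jf\|_{L^2}\lesssim\|w^{-1}f\|_{L^2}\lesssim r^{n/2}.
\]
Finally, Lemma \ref{pointwise} and $r\ge r_\ell$ give
$|K_\ell(-y)|\lesssim2^{\ell ns/2}r_\ell^{-n}w(y)^{-2}$.
The integral is therefore $O(2^{\ell ns/2}(r/r_\ell)^n)$,
and $r/r_\ell=2^{\max\{0,(j-\ell)(s-1)\}}$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof}

It suffices to treat $L^\infty\times L^\infty\to L^\infty$.
Indeed, with $\tau^*(\xi,\eta)=\tau(-\xi-\eta,\eta)$ we have
$\int T_\tau(f,g)\,h=\int T_{\tau^*}(h,g)\,f$ for $f,g,h\in\calS$, whence
\[
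\|T_\tau(f,g)\|_{L^1}\le\|\tau^*\|_\calM\|f\|_{L^1}\|g\|_{L^\infty}.
\]
The map $\tau\mapsto\tau^*$ preserves both $\Phi$ and $S^m_{1,0}(\R^{2n})$,
so the $L^1\times L^\infty\to L^1$ bound follows.
Interchanging $\xi$ and $\eta$ gives the remaining one.

\subsection{Reduction to dyadic pieces}

Put
\[
\tau_{j,k,\ell}(\xi,\eta)=b_j(\xi)\,b_k(\eta)\,b_\ell(\xi+\eta).
\]
We first show that the theorem follows from the estimate
\begin{equation}\label{goal}
\|\tau_{j,k,\ell}\|_\calM\lesssim2^{-Nm_s^*},
\qquad 0\le j,k,\ell\le N.
\end{equation}

If $\mu$ is a complex measure on $\R^{2n}$ of finite total variation $\|\mu\|$,
then Fubini's theorem gives
$T_{\widehat\mu\tau}(f,g)=\int T_\tau\big(f(\cdot-y),g(\cdot-z)\big)\,d\mu(y,z)$.
Hence
\begin{equation}\label{measure}
\|\widehat\mu\,\tau\|_\calM\le\|\mu\|\,\|\tau\|_\calM.
\end{equation}
This inequality takes care of both the symbol and the singular part of the phase.

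For the symbol, let $\sigma_N=\sigma\Psi_N$.
The functions $2^{-Nm}\sigma_N(2^N\cdot)$ are supported in a fixed ball, and each
of their derivatives is bounded uniformly in $N$.
Thus $\|\sigma_N^\vee\|_{L^1(\R^{2n})}\lesssim2^{Nm}$.

For the phase, let $u(\xi)=|\xi|^s-\phi(\xi)$ and
$v(\xi)=|\xi|^s\psi(\xi)\in C_0^\infty(\R^n)$. Then
\[
u(\xi)=\varphi(2\xi)|\xi|^s=\sum_{j\ge1}2^{-js}v(2^j\xi),
\qquad
\|u^\vee\|_{L^1}\le\sum_{j\ge1}2^{-js}\|v^\vee\|_{L^1}<\infty.
\]
Let $\nu$ be the sum of the images of the measure $u^\vee(x)\,dx$ under the maps
$x\mapsto(x,0)$, $(0,x)$ and $(x,x)$.
The series $\mu=\sum_{q\ge0}(i\nu)^{*q}/q!$ of convolution powers converges in
total variation, and
$\widehat\mu(\xi,\eta)=e^{i(u(\xi)+u(\eta)+u(\xi+\eta))}$.

On $\supp\sigma_N$, each of $|\xi|$, $|\eta|$, $|\xi+\eta|$ is at most $2^{N+2}$.
Consequently,
\[
e^{i\Phi}\sigma_N=\widehat\mu\,\sigma_N\sum_{j,k,\ell=0}^{N+2}\tau_{j,k,\ell}.
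\]
By dominated convergence,
$T_{e^{i\Phi}\sigma}(f,g)=\sum_NT_{e^{i\Phi}\sigma_N}(f,g)$ pointwise
for $f,g\in\calS$.
So \eqref{goal} and \eqref{measure} give, for $m<m_s^*$,
\[
\|e^{i\Phi}\sigma\|_\calM\lesssim\sum_{N\ge0}(N+3)^3\,2^{N(m-m_s^*)}<\infty.
\]

We now turn to \eqref{goal}. Since
\[
T_{\tau_{j,k,\ell}}(f,g)(x)=\int K_\ell(x-y)\,S_jf(y)\,S_kg(y)\,dy,
\]
the Cauchy--Schwarz inequality and Lemma \ref{key} give
\begin{equation}\label{CS}
\|\tau_{j,k,\ell}\|_\calM\lesssim2^E,
\qquad
E=\frac n2\big(\ell s+d(j,\ell)+d(k,\ell)\big).
\end{equation}
It remains to bound $E$ for $0\le j,k,\ell\le N$.

\subsection{Case $s<1$}

By symmetry we may assume that $j\ge k$.
Then $|\xi+\eta|\le2^{j+2}$ on the support of $b_j(\xi)b_k(\eta)$,
so $\tau_{j,k,\ell}=0$ unless $\ell\le j+3$.
For such $\ell$ we have $d(j,\ell)\le3$.
Since a minimum does not exceed a convex combination,
\[
d(k,\ell)\le\min\{ks,\,(N-k)(1-s)\}
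\le(1-s)\,ks+s\,(N-k)(1-s)=Ns(1-s).
\]
Thus $E\le\frac n2\big(Ns+3+Ns(1-s)\big)=-Nm_s^*+\frac{3n}2$,
and \eqref{CS} implies \eqref{goal}.

\subsection{Case $s>1$}

Here $d(j,\ell)$ and $d(k,\ell)$ are at most $(N-\ell)(s-1)$. Hence
\[
E\le\ell\,\frac{ns}2+(N-\ell)\,n(s-1)
\le N\max\Big\{\frac{ns}2,\ n(s-1)\Big\}=-Nm_s^*.
\]
Again \eqref{goal} follows, and Theorem \ref{mainthm} is proved. \qed

\section{Sharpness of the order $m_s^*$}\label{sharpness}

For $s>1$, the optimality of the order is due to
\cite[Proposition 4.3]{KMST-II}, and we use essentially the same test functions.
For $s<1$, we double the phase in one of them.

\begin{prop}\label{sharp}
Let $\sigma(\xi,\eta)=(1+|\xi|^2+|\eta|^2)^{m/2}$.
If $\|e^{i\Phi}\sigma\|_\calM<\infty$, then $m\le m_s^*$.
\end{prop}

\begin{proof}
Write $T=T_{e^{i\Phi}\sigma}$. For $j\ge1$, put
\[
F_j=2^{-j(n-ns/2)}\big(e^{-i|\xi|^s}\psi_j\big)^\vee,
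\qquad
G_j=2^{-j(n-ns/2)}\big(e^{-2i|\xi|^s}\psi_j\big)^\vee.
\]
By rescaling, complex conjugation and Lemma \ref{stationary},
these Schwartz functions are bounded uniformly in $j$.
Let $j$ be large.

\emph{Case $s<1$.}
Take $k=\lfloor j(1-s)\rfloor-3$. Then
\[
T(G_j,F_k)(0)=\frac{2^{-(j+k)(n-ns/2)}}{(2\pi)^{2n}}
\iint e^{i(|\xi+\eta|^s-|\xi|^s)}\sigma(\xi,\eta)\psi_j(\xi)\psi_k(\eta)
\,d\xi d\eta.
\]
On the support of the integrand, $\sigma\approx2^{jm}$,
$|\eta|\le2^{j(1-s)-2}$, and both $|\xi|$ and $|\xi+\eta|$ are at least $2^{j-2}$.
By the mean value theorem,
$\big||\xi+\eta|^s-|\xi|^s\big|\le s\,2^{(j-2)(s-1)}|\eta|\le1$ there.
Taking real parts, we obtain
\[
1\gtrsim|T(G_j,F_k)(0)|\gtrsim2^{jm}\,2^{(j+k)ns/2}\approx2^{j(m-m_s^*)}.
\]
Letting $j\to\infty$ gives $m\le m_s^*$.

\emph{Case $s>1$.}
Let $1\le\ell\le j-L$, where $L$ is a large fixed integer.
By Lemma \ref{pointwise}, $\overline{b_\ell}(D)$ has norm $O(2^{\ell ns/2})$ on
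$L^\infty$.
Applying it to $T(F_j,F_j)$ and evaluating at the origin, we get
\[
2^{-j(2n-ns)}\iint\sigma(\xi,\eta)\psi_j(\xi)\psi_j(\eta)\psi_\ell(\xi+\eta)
\,d\xi d\eta\lesssim2^{\ell ns/2}.
\]
Since $\psi\ge0$ everywhere and $\psi\ge1/2$ near the unit sphere,
the integral is at least $c\,2^{jm+jn+\ell n}$ if $L$ is large enough.
Thus $2^{j(m+n(s-1))}\,2^{\ell(n-ns/2)}\lesssim1$.
The choices $\ell=1$ and $\ell=j-L$ give $m\le-n(s-1)$ and $m\le-ns/2$,
respectively.
\end{proof}

\begin{rem}
For $s<1$, \cite[Proposition 4.1]{KMST-II} shows that $m\le m_s$ is necessary for
a stronger inequality, in which the absolute value is placed inside the trilinear
integral.
This is consistent with Theorem \ref{mainthm}.
The example there has two factors at frequency $2^{j(1-s)}$ and one at frequency
$2^j$, and for large $j$ such a triple contributes nothing to the integral itself.
\end{rem}

\begin{thebibliography}{99}

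\bibitem{BGOR}
\'A. B\'enyi, K. Gr\"ochenig, K. A. Okoudjou and L. G. Rogers,
\emph{Unimodular Fourier multipliers for modulation spaces},
J. Funct. Anal. \textbf{246} (2007), 366--384.

\bibitem{BRRS}
A. Bergfeldt, S. Rodr\'iguez-L\'opez, D. Rule and W. Staubach,
\emph{Multilinear oscillatory integrals and estimates for coupled systems of
dispersive PDEs},
Trans. Amer. Math. Soc. \textbf{376} (2023), 7555--7601.

\bibitem{BG}
F. Bernicot and P. Germain,
\emph{Bilinear oscillatory integrals and boundedness for new bilinear multipliers},
Adv. Math. \textbf{225} (2010), 1739--1785.

\bibitem{CM}
R. R. Coifman and Y. Meyer,
\emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels},
Ast\'erisque \textbf{57} (1978).

\bibitem{KMST}
T. Kato, A. Miyachi, N. Shida and N. Tomita,
\emph{Bilinear oscillatory Fourier multipliers},
arXiv:2404.10488.

\bibitem{KMST-I}
T. Kato, A. Miyachi, N. Shida and N. Tomita,
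\emph{On some bilinear Fourier multipliers with oscillating factors, I},
arXiv:2412.14742.

\bibitem{KMST-II}
T. Kato, A. Miyachi, N. Shida and N. Tomita,
\emph{On some bilinear Fourier multipliers with oscillating factors, II},
arXiv:2412.20010.

\bibitem{Miyachi}
A. Miyachi,
\emph{On some Fourier multipliers for $H^p(\R^n)$},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 157--179.

\bibitem{Sjolin}
P. Sj\"olin,
\emph{An $H^p$ inequality for strongly singular integrals},
Math. Z. \textbf{165} (1979), 231--238.

\bibitem{Stein}
E. M. Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals},
Princeton University Press, Princeton, NJ, 1993.

\end{thebibliography}

\end{document}
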